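\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{u_\eps}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Hb}{\overline{\R^2_+}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Mean Curvature Flow with Line Tension]{Mean Curvature Flow with Line Tension as the Limit of the Alberti--Bouchitt\'e--Seppecher Phase Field Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberti, Bouchitt\'e and Seppecher showed that an exponentially strong double-well potential on the wall of a container adds a line tension to the Allen--Cahn energy. We find the sharp interface limit of the corresponding gradient flow, for bulk and wall potentials with common wells. The interface moves by mean curvature, and the contact line moves by its own curvature and by the unbalanced Young force. Convergence holds in every dimension and for all contact angles in $(0,\pi)$, as long as the limit flow is smooth. The limit phases satisfy an avoidance principle at all times. Wetting energy and wall friction are allowed. The proof uses barriers with three length scales, in which a bulk corrector of logarithmic size carries both the line tension and the drag on the contact line.
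\end{abstract}

\maketitle

\section{Introduction}

This paper derives the law of motion of a contact line from the phase field model with line tension. Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain with outer normal $\nu$. We determine the limit as $\eps\to0^+$ of the solution $\ue=\ue(p,t)$ of
\begin{equation}\label{main}
\begin{cases}
\eps^2(\pt_t\ue-\Delta\ue)+W'(\ue)=0,&p\in\Omega,\ t>0,\\
b\,c_0\delta\,\pt_t\ue+\eps\,\pt_\nu\ue+\lambda V'(\ue)=\gamma,&p\in\pt\Omega,\ t>0,\\
\ue=\ue^0,&t=0.
\end{cases}
\end{equation}
Here $W$ and $V$ are double-well potentials, $\gamma\in\R$ and $b\geq0$ are fixed, and $c_0>0$ is the normalizing constant in \eqref{constants}. The parameters $\lambda=\lambda_\eps$ and $\delta=\eps/\lambda$ satisfy
\begin{equation}\label{scaling}
\frac{\eps\ln\lambda}{2\pi}\to\tau\in[0,\infty),\qquad \tau+b>0,\qquad \eps^k\lambda\to\infty\quad\text{for every }k.
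\end{equation}
The main case is $\tau>0$, in which the last two conditions are automatic.

\subsection{Background and motivations}
The energy of a small drop on a wall includes a term proportional to the length of its contact line. \textsc{Alberti, Bouchitt\'e and Seppecher} \cite{ABS} obtained this term from the functional
\begin{equation}\label{energy}
\mathcal E_\eps(u)=\int_\Omega\Big(\frac\eps2|\nabla u|^2+\frac1\eps W(u)\Big)+\int_{\pt\Omega}\big(\lambda V(u)-\gamma u\big),
\end{equation}
with $n=3$, $\gamma=0$ and $\tau>0$. Their $\Gamma$-limit depends on a bulk phase and a wall phase, which need not agree. Suppose that $W$ and $V$ have wells $0$ and $1$, and that the two phases do agree. Including the wetting term, the limit energy of a set $E$ with interface $\Sigma$ and contact line $\Gamma$ is then
\begin{equation}\label{limitenergy}
\sigma\,\mathcal H^{n-1}(\Sigma)+\tau\,\mathcal H^{n-2}(\Gamma)-\gamma\,\mathcal H^{n-1}(\overline E\cap\pt\Omega),
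\end{equation}
where $\sigma$ is the surface tension. Problem \eqref{main} is the gradient flow of \eqref{energy} for the metric $\eps\int_\Omega\dot u^2+bc_0\delta\int_{\pt\Omega}\dot u^2$. For $b=0$ it is the usual $L^2$ gradient flow. A gradient flow of \eqref{limitenergy} was studied by \textsc{Abels, Garcke and M\"uller} \cite{AGM}, who proved short time well-posedness in $\R^3$ under a volume constraint. To our knowledge, it has remained open whether the phase field dynamics converges to such a flow, and with which mobility.

The known results concern other regimes. Convergence of the Allen--Cahn equation to mean curvature flow was proved by \textsc{Chen} \cite{Chen} and by \textsc{Evans, Soner and Souganidis} \cite{ESS}; see \cite{KKR} for the Neumann condition. For wall energies of order one, as in \textsc{Modica} \cite{Mod}, the limit has a fixed contact angle and no line tension. \textsc{Abels and Moser} \cite{AM} proved convergence to the smooth flow in the plane for angles near $\pi/2$. \textsc{Hensel and Moser} \cite{HM} treated general angles in the plane for a class of wall energies. Weak formulations are studied in \cite{HL,MTTW}, and in \cite{GOT} for Dirichlet and dynamic boundary conditions. A contact line driven by the unbalanced Young force is derived by formal asymptotics in \cite{FGL}.

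A second group of results has a strong wall potential but no bulk potential, and hence no surface attached to the transition on the wall. It includes the work of \textsc{Kurzke} \cite{Kur} on boundary vortices, and of \textsc{Gonz\'alez and Monneau} \cite{GM} and \textsc{Patrizi and Vaughan} \cite{PV} on dislocations with a static bulk. Our starting point is the paper of \textsc{Gao and Patrizi} \cite{GP}. They show that a rapidly relaxing bulk does not change the motion of dislocations on the boundary of a half-plane. Their barriers contain a corrector that cancels the time derivative of the layer in the bulk, and a concave function of the distance to the wall that absorbs the remaining errors. We use both devices. In \cite{GP} the corrector has no effect on the limit, whereas here it determines the law of motion.

\subsection{Setting of the problem and main results}
We assume that
\begin{equation}\label{pot}
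\begin{cases}
W,V\in C^\infty(\R),\qquad W=V=0\text{ on }\{0,1\},\qquad W,V>0\text{ on }\R\setminus\{0,1\},\\
W'',V''>0\text{ on }\{0,1\},\\
V''(0)=V''(1)\quad\text{if }b>0.
\end{cases}
\end{equation}
The bulk layer $m=m(s)$ and the wall layer $\phi=\phi(x,y)$ are the solutions of
\begin{equation}\label{layers}
\begin{cases}m''=W'(m)\text{ in }\R,\quad m'>0,\\ m(-\infty)=0,\quad m(+\infty)=1,\end{cases}
\qquad
\begin{cases}\Delta\phi=0\text{ for }y>0,\quad \phi_y=V'(\phi)\text{ for }y=0,\\ \phi_x>0,\quad\phi(-\infty,y)=0,\quad\phi(+\infty,y)=1,\end{cases}
\end{equation}
normalized by $m(0)=\phi(0,0)=\frac12$. Set
\begin{equation}\label{constants}
\sigma=\int_\R (m')^2=\int_0^1\sqrt{2W},\qquad c_0^{-1}=\int_\R\phi_x(x,0)^2\ud x.
\end{equation}
We always take $\ue^0\in C^\infty(\Ob)$ with $0\leq\ue^0\leq1$. The solution $\ue$ is understood to be continuous on $\Ob\times[0,\infty)$ and classical up to $\pt\Omega$ for $t>0$. Its existence is standard; see \cite{Esc} for $b>0$.

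To describe the limit, let $\varphi\in C^\infty(\R^n\times[t_1,t_2])$ and put
\[
E_t=\{p\in\Ob:\varphi(p,t)>0\},\qquad\Sigma_t=\{p\in\Ob:\varphi(p,t)=0\},\qquad\Gamma_t=\Sigma_t\cap\pt\Omega.
\]
We call $\varphi$ \emph{admissible} if $\nabla\varphi\neq0$ on $\Sigma_t$ and $\nabla'\varphi\neq0$ on $\Gamma_t$ for all $t$. Primes on differential operators refer to $\pt\Omega$. The outward normal velocities, the mean curvatures, and the contact angle $\theta\in(0,\pi)$ measured inside $E_t$ are
\begin{equation}\label{geom}
v_\Sigma=\frac{\pt_t\varphi}{|\nabla\varphi|},\quad
\kappa_\Sigma=-\operatorname{div}\frac{\nabla\varphi}{|\nabla\varphi|},\quad
v_\Gamma=\frac{\pt_t\varphi}{|\nabla'\varphi|},\quad
\kappa_\Gamma=-\operatorname{div}'\frac{\nabla'\varphi}{|\nabla'\varphi|},\quad
\cos\theta=\frac{\pt_\nu\varphi}{|\nabla\varphi|}.
\end{equation}
\emph{Mean curvature flow with line tension} is the system
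\begin{equation}\label{flow}
\begin{cases}
F_\Sigma:=v_\Sigma+\kappa_\Sigma=0&\text{on }\Sigma_t,\\
F_\Gamma:=(\tau+b)\,v_\Gamma+\tau\,\kappa_\Gamma+\sigma\cos\theta-\gamma=0&\text{on }\Gamma_t.
\end{cases}
\end{equation}
For $\tau>0$ and $\tau+b=\sigma$, the second equation is the boundary law of \cite{AGM}. An admissible $\varphi$ is a \emph{supersolution} if $F_\Sigma\geq0$ on $\Sigma_t$ and $F_\Gamma\geq0$ on $\Gamma_t$. It is a \emph{strict supersolution} if both inequalities are strict. Subsolutions are defined by reversing the inequalities.

\begin{thm}\label{thm1}
Assume \eqref{scaling} and \eqref{pot}, and let $\varphi$ be an admissible solution of \eqref{flow} on $[0,T]$. Suppose that, on each compact subset of $\Ob\setminus\Sigma_0$, the datum $\ue^0$ equals the indicator function of $E_0$ for all small $\eps$. Then, as $\eps\to0^+$,
\begin{itemize}
\item[i)] $\ue\to1$ uniformly on compact subsets of $\{(p,t)\in\Ob\times[0,T]:\varphi(p,t)>0\}$;
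\item[ii)] $\ue\to0$ uniformly on compact subsets of $\{(p,t)\in\Ob\times[0,T]:\varphi(p,t)<0\}$.
\end{itemize}
\end{thm}

No profile is prescribed near $\Sigma_0$, and no energy bound is needed. The convergence holds up to $\pt\Omega$, so the wall phase stays attached to the bulk phase. The contact line feels the drag $\tau$ even when $b=0$. For $\tau=0$ we obtain the dynamic contact angle law $b\,v_\Gamma=\gamma-\sigma\cos\theta$.

The second result assumes no regularity of the limit, so it also applies after singularities have formed. Let $\overline u(p,t)$ and $\underline u(p,t)$ be the upper and lower limits of $\ue(p',t')$ as $\eps\to0^+$ and $(p',t')\to(p,t)$ in $\Ob\times[0,\infty)$.

\begin{thm}\label{thm2}
Assume \eqref{scaling} and \eqref{pot}, and let $0\leq t_1<t_2$.
\begin{itemize}
\item[i)] Let $\varphi$ be a supersolution of \eqref{flow} on $[t_1,t_2]$. If $\overline u(\cdot,t)=0$ on $\Ob\cap\{\varphi(\cdot,t)<0\}$ for $t=t_1$, then the same holds for all $t\in[t_1,t_2)$.
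\item[ii)] Let $\varphi$ be a subsolution of \eqref{flow} on $[t_1,t_2]$. If $\underline u(\cdot,t)=1$ on $\Ob\cap\{\varphi(\cdot,t)>0\}$ for $t=t_1$, then the same holds for all $t\in[t_1,t_2)$.
\end{itemize}
\end{thm}

This is an avoidance property in the spirit of \textsc{Barles and Souganidis} \cite{BS}. We do not claim that it determines the limit after a singularity, or after the angle reaches $0$ or $\pi$. We also do not treat potentials with different wells, which are allowed in the static theory of \cite{ABS}.

\subsection{Heuristics}
Let $y$ be the distance to the wall, $x$ the signed distance to $\Gamma_t$ along the wall, and $z=(x,y)$. Near $\Gamma_t$ there are three scales: $\delta\ll\eps\ll1$.

At scale $\delta$ the solution is close to $\Phi(z)=\phi(z/\delta)$. The heat operator applied to $\Phi$ produces the error $(v_\Gamma+\kappa_\Gamma)\Phi_x$. As in \cite{GP}, we cancel it with a solution of $\Delta q_1=\Phi_x$ that vanishes on the wall. Cut off at scale $\eps$, this corrector behaves like $\frac{y}{2\pi}\ln\frac{|z|+\delta}{\eps}$.

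At scale $\eps$ the wall imposes Dirichlet data with a jump, and an interface leaves the jump at angle $\theta$. A conservation law shows that the corresponding planar solution contains the term $-\sigma\cos\theta\,y/\eps$ near the jump. For $|z|\ll\eps$ we therefore expect
\[
\ue\approx\Phi(z)+(v_\Gamma+\kappa_\Gamma)\,\frac{y}{2\pi}\ln\frac{|z|+\delta}{\eps}-\sigma\cos\theta\,\frac y\eps .
\]
At $|z|\sim\delta$ the last two terms contribute $\tau(v_\Gamma+\kappa_\Gamma)+\sigma\cos\theta$ to $\eps\pt_\nu\ue$. This must balance $\gamma-bv_\Gamma$, which is \eqref{flow}.

The angle varies along $\Gamma_t$, so we need planar profiles that depend smoothly on $\theta$. We obtain them by stopping a monotone iteration after finitely many steps. This avoids any uniqueness or nondegeneracy theory for the exact planar solutions.

\subsection{Notations}
Constants $C,c>0$ do not depend on $\eps$ and may change from line to line. We write $\R^2_+=\R\times(0,\infty)$, and we identify $z=(x,y)$ with $x+iy$. The Heaviside function is $H$, and
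\[
\Theta(z)=\frac12+\frac1\pi\arctan\frac xy,\qquad D_\theta(z)=x\sin\theta-y\cos\theta.
\]
Thus $\Theta$ is the bounded harmonic extension of $H$. For a function $f(z;\theta)$, with gradients taken in $z$, we set
\[
[f]=|f|+|\nabla f|+y|\nabla^2f|+|f_\theta|+|\nabla f_\theta|+|f_{\theta\theta}|.
\]
The two operators in \eqref{main} are denoted by
\[
\cP[w]=\eps^2(\pt_t-\Delta)w+W'(w),\qquad \cB[w]=bc_0\delta\,\pt_tw+\eps\pt_\nu w+\lambda V'(w)-\gamma.
\]
We fix $\eta_0\in(0,\frac12)$ and $c_1>0$ such that $W'',V''\geq c_1$ within distance $\eta_0$ of $\{0,1\}$. By \eqref{scaling}, $\delta=O(\eps^k)$ for every $k$.

\subsection{Organization of the paper}
Section \ref{sec2} collects the facts we need about the limit flow, the layers and the correctors, and constructs the planar profiles. The barriers are built in Section \ref{sec3}. Both theorems are proved in Section \ref{sec4}.

\section{Preliminary results}\label{sec2}

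\subsection{The limit flow}
We begin by showing that supersolutions can be made strict.

\begin{lem}\label{strict}
Let $\varphi$ be a supersolution of \eqref{flow} on $[t_1,t_2]$. There is $A>0$ such that $\varphi^s=\varphi+se^{At}$ is a strict supersolution for all small $s>0$.
\end{lem}

\begin{proof}
Formulas \eqref{geom} define $F_\Sigma$ as a smooth function near $\Sigma_t$ in $\Ob$, and $F_\Gamma$ as a smooth function near $\Gamma_t$ in $\pt\Omega$. By admissibility there is a smooth vector field $X$ near $\Sigma_t$ that is tangent to $\pt\Omega$ and satisfies $X\cdot\nabla\varphi=1$. Following its integral curves to $\Sigma_t$ gives $F_\Sigma,F_\Gamma\geq-C|\varphi|$.

Replacing $\varphi$ by $\varphi^s$ adds $Ase^{At}/|\nabla\varphi|$ to $F_\Sigma$ and $(\tau+b)Ase^{At}/|\nabla'\varphi|$ to $F_\Gamma$. On the zero set of $\varphi^s$ we have $|\varphi|=se^{At}$. It suffices to take $A$ large and then $s$ small.
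\end{proof}

\subsection{The layer solutions $m$ and $\phi$}
Since $m'=\sqrt{2W(m)}$, there are $c_m,c_W,B>0$ such that, for $k\geq1$,
\begin{equation}\label{mest}
|m(s)-H(s)|+|m^{(k)}(s)|\leq C_ke^{-c_m|s|},\qquad m'\leq Cm,\qquad W''(m)+Bm'\geq2c_W.
\end{equation}
By \cite[Theorems 1.2 and 1.6, Lemma 2.3]{CS}, the layer $\phi\in C^2(\Hb)$ exists, is unique, has bounded gradient, and satisfies
\begin{equation}\label{phix}
\frac{y+1}{C|z+i|^2}\leq\phi_x\leq\frac{C(y+1)}{|z+i|^2}.
\end{equation}

\begin{lem}\label{philem}
In $\R^2_+$ we have, for $k\geq0$,
\begin{equation}\label{phiest}
\phi\geq\frac{y+1}{C(1+|z|)},\qquad|\phi-\Theta|\leq\frac{C}{(1+|z|)^{1/2}},\qquad y^k|\nabla^{k+1}\phi|\leq\frac{C_k}{1+|z|}.
\end{equation}
The harmonic function $L(z)=\frac1\pi\int_\R\ln|z-\xi|\,\phi_x(\xi,0)\ud\xi$ satisfies
\begin{equation}\label{Lest}
\nabla L=(-\phi_y,\phi_x),\qquad \Big|L(z)-\frac1\pi\ln(1+|z|)\Big|\leq C.
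\end{equation}
\end{lem}

\begin{proof}
Integrating \eqref{phix} in $x$ gives the first bound in \eqref{phiest}. It also gives $|\phi-H|\leq C/(1+|x|)$ on $y=0$. The second bound follows by comparison with the harmonic function $\operatorname{Re}(1-iz)^{-1/2}$, which is comparable to $(1+|z|)^{-1/2}$.

The function $(z+i)(\phi_y+i\phi_x)$ is holomorphic and grows at most linearly. It is bounded on $y=0$, where $\phi_y=V'(\phi)$. By the Phragm\'en--Lindel\"of theorem it is bounded. This is the third bound for $k=0$. Interior estimates on balls of radius $y/2$ give it for $k\geq1$.

Poisson's formula gives $L_y=\phi_x$. Hence $L_x+\phi_y$ is constant, and letting $y\to\infty$ shows that it is zero. Finally, the triangle inequality gives
\[
\Big|\ln\frac{|z-\xi|}{|z+i|}\Big|\leq\ln(1+|\xi+i|)+\ln^+\frac1{|z-\xi|}.
\]
We integrate this against $\phi_x(\xi,0)\ud\xi$, which has mass one, and use \eqref{phix}.
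\end{proof}

\subsection{The correctors $\psi$ and $q_j$}
The first corrector accounts for the wall friction. When $b=0$ it is not needed, and we set $\psi=0$.

\begin{lem}\label{psilem}
If $V''(0)=V''(1)$, there is a harmonic function $\psi\in C^1(\Hb)\cap W^{1,\infty}(\R^2_+)$ with
\begin{equation}\label{psieq}
-\psi_y+V''(\phi)\psi+\phi_x=c_0^{-1}\qquad\text{on }y=0.
\end{equation}
\end{lem}

\begin{proof}
The periodic extension of $V|_{[0,1]}$ is of class $C^{2,1}$. Put $\alpha=V''(0)$. By \cite[Theorem 3.2]{GM} (see also \cite[Lemma 2.4]{GP}), there is a harmonic $\psi^0$ with the stated regularity such that
$\psi^0_y=V''(\phi)\psi^0+\frac{1}{\alpha c_0}(V''(\phi)-\alpha)+\phi_x$ on $y=0$. Take $\psi=\psi^0+\frac1{\alpha c_0}$.
\end{proof}

The bulk correctors are explicit. The first is the analogue of the corrector of \cite{GP}, and the other two compensate for the curvature of the wall. Put
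\begin{equation}\label{calL}
\Phi(z)=\phi\Big(\frac z\delta\Big),\qquad\cL(z)=L\Big(\frac z\delta\Big)-\frac1\pi\ln\lambda=\frac1\pi\ln\frac{|z|+\delta}{\eps}+O(1),
\end{equation}
and
\[
q_1=\frac y2\,\cL,\qquad q_2=\frac y2\,\Phi,\qquad q_3=\frac14\big(y^2\Phi_y-y\Phi\big).
\]

\begin{lem}\label{qlem}
The functions $q_j\in C^1(\Hb)$ vanish on $y=0$ and solve
\begin{equation}\label{qeq}
\Delta q_1=\Phi_x,\qquad\Delta q_2=\Phi_y,\qquad\Delta q_3=-y\Phi_{xx}.
\end{equation}
On $y=0$ we have $\pt_yq_1=\cL/2$ and $|\pt_yq_2|+|\pt_yq_3|\leq1$. Moreover,
\begin{equation}\label{qest}
|q_j|\leq C\min\Big\{\eps,\frac y\eps\Big\},\quad[q_j]\leq\frac C\eps\quad\text{for }|z|\leq2\eps,\qquad|\nabla q_j|\leq C\quad\text{for }\eps\leq|z|\leq2\eps.
\end{equation}
\end{lem}

\begin{proof}
For harmonic $f$ we have $\Delta(yf)=2f_y$ and $\Delta(y^2f)=2f+4yf_y$. Together with $\cL_y=\Phi_x$, this gives \eqref{qeq}. The boundary values are immediate.

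Lemma \ref{philem} shows that $y^k|\nabla^k\Phi|+y^k|\nabla^k\cL|\leq C_k$ for $k\geq1$. By \eqref{calL} and \eqref{scaling}, $|\cL|\leq C/\eps$ and $y|\cL|\leq C\eps$ for $|z|\leq2\eps$, while $|\cL|\leq C$ for $\eps\leq|z|\leq2\eps$. These bounds give \eqref{qest}.
\end{proof}

\subsection{The wedge profile $U$}
We now construct the profile used at scale $\eps$. The proof combines supersolutions of Fife--McLeod type \cite{FM}, monotone iteration \cite{Sat}, and a Hamiltonian identity of the kind studied in \cite{Gui}.

\begin{prop}\label{wedge}
Let $I\subset(0,\pi)$ be a compact interval and let $\eta>0$. There are $h,\mu>0$ and a positive continuous function $U(z;\theta)$ on $(\Hb\setminus\{0\})\times I$, smooth for $y>0$, such that the following holds with
\[
M=m(D_\theta+h),\qquad N=U-M,\qquad\zeta=U-\Theta.
\]
All bounds are uniform in $\theta\in I$.
\begin{itemize}
\item[i)] On each bounded subset of $\R^2_+$, the function $-\Delta U+W'(U)$ is bounded below by a positive constant.
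\item[ii)] $\zeta\in C^1(\Hb\times I)$, and $0<\zeta(x,0;\theta)\leq\eta\min\{1,x^2\}$ for $x\neq0$.
\item[iii)] $[\zeta]$ is bounded on bounded sets, and $[N]\leq Ce^{-\mu|z|}$ for $|z|\geq1$.
\item[iv)] $\zeta_y(0;\theta)\leq-\sigma\cos\theta+\eta$.
\end{itemize}
\end{prop}

\begin{proof}
We write $D=D_\theta$.

\medskip
\noindent\emph{Step 1: an ordered pair of barriers.}
Choose $\mu_0>0$ with $\mu_0^2\leq c_W/2$ and $\mu_0\leq\frac12c_m\min_I\sin\theta$, and put $K=B/\mu_0^2$. Let $R_0\geq1$, $\ell_0\in(0,1]$ and $h\geq K$ be constants to be chosen. Let $z_0$ be the point with $y=-R_0$ and $D(z_0)=-h$. On $\Hb$ define
\[
r_*=|z-z_0|,\qquad\ell=\ell_0e^{-\mu_0(r_*-R_0)},\qquad\xi=D+h-K\ell,\qquad S=m(\xi)+\ell.
\]
Then $r_*\geq R_0$ and $0<\ell\leq\ell_0$. We have $\Delta\ell=(\mu_0^2-\mu_0/r_*)\ell$ and $\nabla D\cdot\nabla r_*=(\xi+K\ell)/r_*$. Hence
\begin{align*}
\frac{-\Delta S+W'(S)}{\ell}
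&=W''(m)+(Km'-1)\Big(\mu_0^2-\frac{\mu_0}{r_*}\Big)-m''\Big(2K\mu_0\frac{\xi+K\ell}{r_*}+K^2\mu_0^2\ell\Big)+O(\ell)\\
&=W''(m)+Bm'-\mu_0^2+O(R_0^{-1}+\ell_0),
\end{align*}
where $m$ and its derivatives are evaluated at $\xi$. The last error is independent of $h$, because $\xi m''(\xi)$ is bounded. By \eqref{mest} we can fix $R_0$ large and $\ell_0$ small so that
\begin{equation}\label{Ssuper}
-\Delta S+W'(S)\geq c_W\ell.
\end{equation}

On $y=0$, $x\geq0$, put $X=x\sin\theta+h\geq h$. Then $r_*-R_0\leq(X+R_0)/\sin\theta$. Therefore $\ell\geq\ell_0e^{-c_m(X+R_0)/2}$, while $1-m(\xi)\leq Ce^{-c_m(X-K)}$. We fix $h$ so large that $1-m(\xi)\leq\ell/2$ there. Since $S\geq\ell$ everywhere, we obtain
\begin{equation}\label{Swall}
S\geq H+\ell/2\qquad\text{on }y=0.
\end{equation}

Define $\underline\ell$ in the same way as $\ell$, but with center on the line $D=h$. The same computations apply to $\underline S=m(D-h+K\underline\ell)-\underline\ell$. For $R_0,h$ large and $\ell_0$ small, they give $-\Delta\underline S+W'(\underline S)\leq0$, and $\underline S\leq H$ on $y=0$. Since $h\geq K$, we also have $-1\leq\underline S\leq S\leq2$.

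\medskip
\noindent\emph{Step 2: iteration.}
Fix $\Lambda>\max_{[-1,2]}|W''|$. Let $U_0=S$, and for $k\geq1$ let $U_k$ be the bounded solution of
\begin{equation}\label{iter}
\begin{cases}
(-\Delta+\Lambda)U_k=\Lambda U_{k-1}-W'(U_{k-1})+2^{1-k}c_W\ell,&y>0,\\
U_k=H+2^{-k}\dfrac{x^2}{1+x^2}\,\ell,&y=0,\ x\neq0.
\end{cases}
\end{equation}
The map $u\mapsto\Lambda u-W'(u)$ is increasing on $[-1,2]$. By \eqref{Ssuper}, \eqref{Swall}, the maximum principle and induction,
\begin{equation}\label{order}
\max\{0,\underline S\}\leq U_k\leq U_{k-1}\leq S,\qquad-\Delta U_k+W'(U_k)\geq2^{1-k}c_W\ell.
\end{equation}
The last inequality rules out an interior zero of $U_k$, so $U_k>0$ on $\Hb\setminus\{0\}$. Thus $U_k$ satisfies i).

We next check the regularity of $U_k$ for fixed $k$. The function $N_k=U_k-M$ solves
\[
(-\Delta+\Lambda)N_k=\Lambda N_{k-1}-W'(M+N_{k-1})+W'(M)+2^{1-k}c_W\ell=:f_k.
\]
The functions $N_0$ and $\ell$, and the boundary values of $N_k$, decay exponentially together with all their $\theta$-derivatives. The $\theta$-derivatives of $M$ grow at most polynomially. The Green and Poisson kernels of $-\Delta+\Lambda$ are integrable, decay exponentially and do not depend on $\theta$. By induction, $N_k$ and $f_k$ are smooth in $\theta$, and each $\pt_\theta^jN_k$ and $\pt_\theta^jf_k$ is bounded and decays exponentially.

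Let $\zeta_k=U_k-\Theta$. On bounded sets, each $\pt_\theta^j\zeta_k$ is bounded, has bounded Laplacian, and has smooth boundary values. So it is bounded there in $C^{1,1/2}$, up to $y=0$. The same local estimate shows that $\nabla\pt_\theta^jN_k$ decays exponentially for $|z|\geq1$.

These gradient bounds at level $k-1$ give $|\nabla f_k|\leq C(1+|z|^{-1})e^{-c|z|}$. The interior Schauder estimate on balls of radius $\min\{y,1\}/2$ then bounds $y|\nabla^2\zeta_k|$ on bounded sets. It also shows that $y|\nabla^2N_k|$ decays exponentially for $|z|\geq1$. Hence $U_k$ satisfies iii) for some $\mu=\mu(k)>0$, and it satisfies ii) if $2^{-k}\leq\eta$.

\medskip
\noindent\emph{Step 3: the limit and its normal derivative.}
Fix $\theta$. By \eqref{order}, the functions $U_k$ decrease to a limit $U_\infty$ with
\[
\Delta U_\infty=W'(U_\infty),\qquad U_\infty=H\text{ on }y=0,\qquad\underline S\leq U_\infty\leq S.
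\]
By \eqref{iter}, the local $C^{1,1/2}$ bounds for $\zeta_k$ are uniform in $k$. So $\zeta_\infty=U_\infty-\Theta$ is locally $C^{1,1/2}$ in $\Hb$, and $\nabla\zeta_k(0)\to\nabla\zeta_\infty(0)$. We claim that
\begin{equation}\label{force}
\pt_y\zeta_\infty(0)=-\sigma\cos\theta.
\end{equation}

The bounds $\underline S\leq U_\infty\leq S$ give $|U_\infty-H(D)|\leq Ce^{-c|D|}$. By elliptic estimates, $|\nabla U_\infty|\leq Ce^{-c|D|}$ for $|z|\geq1$. Writing $u=U_\infty$, we have
\[
\pt_y(u_xu_y)+\pt_x\big(\tfrac12u_x^2-\tfrac12u_y^2-W(u)\big)=0.
\]
It follows that $J=\int_\R u_xu_y\ud x$ does not depend on $y>0$.

First let $y\to\infty$. Translates of $u$ along the line $D=0$ converge in $C^1_{\rm loc}$, up to a subsequence, to an entire solution lying between $m(D-h)$ and $m(D+h)$. An entire solution with values in $[0,1]$ that tends to $0$ and $1$ uniformly as $D\to-\infty$ and $D\to+\infty$ is a translate of $m(D)$, by \cite[Theorem 1]{BHM}. Dominated convergence gives
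\[
J=-\sin\theta\cos\theta\int_\R m'(x\sin\theta)^2\ud x=-\sigma\cos\theta.
\]

Now let $y\to0$. The region $|x|\geq1$ contributes $o(1)$ to $J$, since $u_x\to0$ there. On $|x|\leq1$ we expand
\[
u_xu_y=\Theta_x\Theta_y+\Theta_x\,\pt_y\zeta_\infty+(\Theta_y+\pt_y\zeta_\infty)\,\pt_x\zeta_\infty.
\]
The first term is odd in $x$. The integral of the second tends to $\pt_y\zeta_\infty(0)$, because $\Theta_x$ is the Poisson kernel. The integral of the third is $O(y^{1/2}|\ln y|)$, because $|\pt_x\zeta_\infty|\leq Cy^{1/2}$ and $|\Theta_y|\leq1/|z|$. This proves \eqref{force}.

\medskip
\noindent\emph{Step 4: conclusion.}
The functions $\zeta_k$ decrease in $k$ and vanish at the origin. So the continuous functions $\theta\mapsto\pt_y\zeta_k(0;\theta)$ decrease in $k$, and their limit is $-\sigma\cos\theta$. By Dini's theorem the convergence is uniform on $I$. We take $U=U_k$ with $k$ large.
\end{proof}

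\section{Construction of super- and subsolutions to \eqref{main}}\label{sec3}

Throughout this section $\varphi$ is a strict supersolution of \eqref{flow} on $[t_1,t_2]$. We associate to it a barrier $w_\eps$ and prove its properties in Propositions \ref{super} and \ref{size}. If $\Gamma_t$ is empty, all terms below that are supported near $\Gamma_t$ are omitted.

Let $d$ be a smooth function on $\Ob\times[t_1,t_2]$ with the sign of $\varphi$, equal near $\Sigma_t$ to the signed distance to $\{\varphi(\cdot,t)=0\}$. On $\Sigma_t$ we have $\pt_td-\Delta d=F_\Sigma>0$. Hence there are $\varrho_0,\beta>0$ such that
\begin{equation}\label{dineq}
|\nabla d|=1,\qquad\pt_td-\Delta d\geq B\beta\qquad\text{where }|d|\leq\varrho_0.
\end{equation}

Let $y=\operatorname{dist}(p,\pt\Omega)$. Near $\Gamma_t$, let $x$ be the signed geodesic distance to $\Gamma_t$ in $\pt\Omega$, positive in $E_t$, and let $\theta$ be given on $\pt\Omega$ by \eqref{geom}. Extend $x$ and $\theta$ constantly along the normals to $\pt\Omega$. Put
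\[
z=(x,y),\qquad r=|z|,\qquad Z=z/\eps.
\]
For small $r_0>0$, the functions $x,y,\theta$ are smooth in the tube $\{r<3r_0\}$, and $\theta$ takes values in a compact interval $I\subset(0,\pi)$. Outside the tube we set $r=|Z|=\infty$.

In the tube, $\nabla x\cdot\nabla y=0$ and $|\nabla x|^2=1+a_3y$ with $a_3$ smooth. Put $a_1=\pt_tx-\Delta x$ and $a_2=-\Delta y$. Then
\begin{equation}\label{chain0}
(\pt_t-\Delta)f(z)=-\Delta_zf+a_1f_x+a_2f_y-a_3yf_{xx},
\end{equation}
and
\begin{equation}\label{onGamma}
\pt_tx=v_\Gamma,\qquad a_1=v_\Gamma+\kappa_\Gamma\qquad\text{on }\Gamma_t.
\end{equation}
More generally, for a fixed smooth coefficient $a(p,t)$ the chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
(\pt_t-\Delta)\big(a\,f(z;\theta)\big)&=-a\,\Delta_zf+O([f]),\\
\eps^2(\pt_t-\Delta)\big(a\,f(Z;\theta)\big)&=-a\,(\Delta f)(Z;\theta)+O\big(\eps[f](Z;\theta)\big).
\end{aligned}
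\end{equation}

Choose $\eta\in(0,\eta_0/2)$ such that $F_\Gamma\geq3\eta$ on $\Gamma_t$ for all $t$. Take $h,U,M,N,\zeta$ from Proposition \ref{wedge}. From now on $U,M,N,\zeta$ and their derivatives are evaluated at $(Z;\theta)$. Set
\[
\widehat M=m(d/\eps+h),\qquad G=\widehat M-M.
\]
The function $d-D_\theta(z)$ vanishes on $\Gamma_t$ together with its gradient, so it is $O(r^2)$. Consequently
\begin{equation}\label{Gest}
|G|\leq C\eps|Z|^2,\qquad\text{and}\qquad|G|+\eps|\nabla G|+\eps^2|(\pt_t-\Delta)G|\leq C_R\,\eps\quad\text{for }|Z|\leq R.
\end{equation}
If $r_0$ is small, then $|d-x\sin\theta|\leq\frac12|x|\sin\theta$ on the wall part of the tube. There \eqref{mest} gives the better bound
\begin{equation}\label{Gwall}
|G|\leq C\eps|Z|^2e^{-c|Z|}.
\end{equation}

The corrections near the contact line are
\[
q=\sum_{j=1}^3a_jq_j(z),\qquad\Psi=\frac{bc_0\,\pt_tx}{\lambda}\,\psi\Big(\frac z\delta\Big),\qquad\Pi=\rho-\frac{\rho^2(y+\rho)}{x^2+(y+\rho)^2},\qquad\rho=\frac{\delta}{\eps^2}.
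\]
The function $\Pi$ lifts the barrier on the wall, except very near the center of the layer. It is harmonic in $z$, and
\begin{equation}\label{Piest}
0\leq\Pi\leq\rho,\qquad[\Pi]\leq C,\qquad\Pi(x,0)=\frac{\rho\,x^2}{x^2+\rho^2}.
\end{equation}
We put $Q=\Phi-\Theta+q+\Psi+\Pi$.

Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi=\chi_0(|Z|)$ and $\chi_1=\chi_0(r/r_0)$. Fix $\omega\in C^1(\Ob)\cap C^\infty(\Omega)$ equal to $y^{3/2}$ near $\pt\Omega$. Then $\omega=\pt_\nu\omega=0$ on $\pt\Omega$. Moreover $\Delta\omega\geq-C$ in $\Omega$, and $\Delta\omega\geq\frac12y^{-1/2}$ near $\pt\Omega$. The barrier is
\begin{equation}\label{w}
w_\eps=\widehat M+\beta\eps+\chi_1N+\chi\,(Q-G-\beta\eps)-\delta^{1/8}\omega.
\end{equation}
Its last term plays the role of the concave function in \cite{GP}. We will use the following forms of \eqref{w}:
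\begin{align}
w_\eps&=\Phi+\zeta+q+\Psi+\Pi-\delta^{1/8}\omega&&\text{for }|Z|\leq1,\label{wA}\\
w_\eps&=U+\chi Q+(1-\chi)(G+\beta\eps)-\delta^{1/8}\omega&&\text{for }r\leq r_0,\label{wB}\\
w_\eps&=\widehat M+\beta\eps+\chi_1N-\delta^{1/8}\omega&&\text{for }|Z|\geq2.\label{wC}
\end{align}
They show that $w_\eps$ is $C^1$ on $\Ob\times[t_1,t_2]$, smooth for $p\in\Omega$, and bounded uniformly in $\eps$. By \eqref{phiest}, \eqref{qest}, \eqref{Gest} and \eqref{Piest}, for each fixed $R$,
\begin{equation}\label{wU}
|w_\eps-U|\leq C_R\big(\eps+(\delta/r)^{1/2}\big)\qquad\text{for }|Z|\leq R.
\end{equation}

\begin{prop}\label{super}
There is $c>0$ such that, for all small $\eps$,
\[
\cP[w_\eps]\geq c\,\eps\quad\text{in }\Omega\times[t_1,t_2],\qquad\cB[w_\eps]\geq c\quad\text{on }\pt\Omega\times[t_1,t_2].
\]
\end{prop}

\begin{proof}
We distinguish two regions in the bulk and three on the wall. The number $R\geq2$ is chosen in Cases 1 and 5, independently of $\eps$.

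\medskip
\noindent\emph{Case 1: $p\in\Omega$ and $|Z|\geq R$.}
With $m$ and its derivatives evaluated at $d/\eps+h$, we have
\[
\cP[\widehat M+\beta\eps]=\eps m'(\pt_td-\Delta d)+(1-|\nabla d|^2)m''+\beta\eps W''(m)+O(\eps^2).
\]
Where $|d|\leq\varrho_0$ we use \eqref{dineq}. Elsewhere $m'$ and $m''$ are exponentially small. In both regions \eqref{mest} gives
\begin{equation}\label{outer}
\cP[\widehat M+\beta\eps]\geq2c_W\beta\eps-C\eps^2.
\end{equation}

We now add $\chi_1N$. By \eqref{chain}, $\eps^2(\pt_t-\Delta)(\chi_1N)=-\chi_1\Delta N+O(\eps[N])$. Also,
\[
W'(\widehat M+\beta\eps+\chi_1N)-W'(\widehat M+\beta\eps)=\chi_1\big(W'(U)-W'(M)\big)+O\big(|N|\,(|G|+\eps+1-\chi_1)\big).
\]
Here $1-\chi_1\leq C\eps|Z|$, and $\Delta M=W'(M)$. Using \eqref{wC}, \eqref{Gest} and Proposition \ref{wedge} iii), we find
\[
\cP[w_\eps]\geq\cP[\widehat M+\beta\eps]+\chi_1\big(-\Delta U+W'(U)\big)-C\eps(1+|Z|^2)e^{-\mu|Z|}-C\delta^{1/8}.
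\]
The constant $C$ is independent of $R$, and the terms involving $Z$ are absent outside the tube. The second term on the right is nonnegative. By \eqref{outer}, we get $\cP[w_\eps]\geq c_W\beta\eps$ for $R$ large and $\eps$ small.

\medskip
\noindent\emph{Case 2: $p\in\Omega$ and $|Z|\leq R$.}
Constants may now depend on $R$. We write \eqref{wB} as
\[
w_\eps=\zeta+(\Theta+\chi Q)+(1-\chi)(G+\beta\eps)-\delta^{1/8}\omega
\]
and apply $\eps^2(\pt_t-\Delta)$ to each term. By \eqref{chain}, the first term gives $-\Delta U+O(\eps)$. By \eqref{Gest}, the third gives $O(\eps)$. The fourth gives at least $\frac12\eps^2\delta^{1/8}y^{-1/2}$.

The second term equals $\chi(\Phi+q+\Psi+\Pi)+(1-\chi)\Theta$. By \eqref{chain0} and \eqref{qeq},
\[
(\pt_t-\Delta)\Phi=\sum_{j=1}^3a_j\Delta_zq_j.
\]
By \eqref{chain} and \eqref{qest}, this is cancelled by $(\pt_t-\Delta)q$ up to $O(1/\eps)$ for $|Z|\leq2$. Since $\psi$ is harmonic with bounded gradient, $[\lambda^{-1}\psi(\cdot/\delta)]\leq C/\eps$. Using also \eqref{Piest}, we obtain
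\[
(\pt_t-\Delta)(\Phi+q+\Psi+\Pi)=O(1/\eps)\quad\text{for }|Z|\leq2,\qquad(\pt_t-\Delta)\Theta=O(1/\eps)\quad\text{for }|Z|\geq1.
\]

The terms containing derivatives of $\chi$ are supported in $1\leq|Z|\leq2$. After multiplication by $\eps^2$ they are $O(|Q|+\eps|\nabla Q|)$. In this annulus, $q$ and $\Pi$ contribute $O(\eps)$. The remaining part $f=\Phi-\Theta+\Psi$ satisfies $|f|\leq C(\delta/\eps)^{1/2}$ and $|\nabla f|\leq C/\eps$. The interior gradient estimate, applied to the harmonic functions $\phi-\Theta$ and $\psi$, also gives $|\nabla f|\leq C(\delta/\eps)^{1/2}/y$. Taking the geometric mean of the two gradient bounds, we get
\[
|f|+\eps|\nabla f|\leq C\delta^{1/4}y^{-1/2}.
\]

Finally, \eqref{wU} and $y\leq r$ give $|W'(w_\eps)-W'(U)|\leq C(\eps+\delta^{1/2}y^{-1/2})$. Altogether,
\[
\cP[w_\eps]\geq-\Delta U+W'(U)-C\eps+\Big(\frac12\eps^2\delta^{1/8}-C\delta^{1/4}\Big)y^{-1/2}.
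\]
The last bracket is positive for small $\eps$. By Proposition \ref{wedge} i), the right-hand side is bounded below by a positive constant.

\medskip
Before Cases 3 and 4, we compute $\cB[w_\eps]$ on the part of the wall where $|x|\leq\eps$. There \eqref{wA} reads $w_\eps=\Phi+\Psi+g$, with $g=\zeta+\Pi\geq0$. Since $\pt_\nu=-\pt_y$, Lemma \ref{qlem} and \eqref{layers} give
\begin{align*}
\eps\pt_\nu w_\eps&=-\lambda V'(\Phi)-bc_0\,\pt_tx\,\psi_y-\zeta_y-\tfrac\eps2a_1\cL+O(\eps),\\
bc_0\delta\,\pt_tw_\eps&=bc_0\,\pt_tx\,\phi_x+O(\delta/\eps),\\
\lambda V'(\Phi+\Psi)&=\lambda V'(\Phi)+bc_0\,\pt_tx\,V''(\phi)\psi+O(1/\lambda).
\end{align*}
Here $\phi$, $\psi$ and their derivatives are evaluated at $z/\delta$. We add these identities and use \eqref{psieq} to obtain
\begin{equation}\label{Bw}
\cB[w_\eps]=\underbrace{b\,\pt_tx-\tfrac\eps2a_1\cL-\zeta_y-\gamma}_{T_1}+\underbrace{\lambda\big(V'(w_\eps)-V'(w_\eps-g)\big)}_{T_2}+O(\eps).
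\end{equation}
The term $T_1$ is bounded. Fix $R_1$ such that $|\phi(s,0)-H(s)|\leq\eta_0/4$ for $|s|\geq R_1$. If $R_1\delta\leq|x|\leq\eps$ and $\eps$ is small, then both $w_\eps$ and $w_\eps-g$ lie within $\eta_0$ of $H(x)$. Hence
\begin{equation}\label{T2}
T_2\geq c_1\lambda\,\Pi\qquad\text{for }R_1\delta\leq|x|\leq\eps.
\end{equation}

\medskip
\noindent\emph{Case 3: $p\in\pt\Omega$ and $|x|\leq\rho$.}
By \eqref{calL} and \eqref{scaling},
\[
\tfrac\eps2\cL=-\frac{\eps\ln\lambda}{2\pi}+O(\eps|\ln\eps|)=-\tau+o(1).
\]
Since $\rho/\eps\to0$, parts ii) and iv) of Proposition \ref{wedge} give $\zeta_y\leq-\sigma\cos\theta+\eta+o(1)$. Together with \eqref{onGamma}, this yields
\[
T_1\geq bv_\Gamma+\tau(v_\Gamma+\kappa_\Gamma)+\sigma\cos\theta-\gamma-\eta-o(1)\geq2\eta-o(1),
\]
where the geometric quantities are taken at the nearest point of $\Gamma_t$.

If $|x|\geq R_1\delta$, then $T_2\geq0$ by \eqref{T2}. If $|x|\leq R_1\delta$, then Proposition \ref{wedge} ii) and \eqref{Piest} give $g\leq C(\delta^2/\eps^2+\delta\eps^2)$, so that $|T_2|\leq C\lambda g=o(1)$. In both situations $\cB[w_\eps]\geq\eta$ for small $\eps$.

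\medskip
\noindent\emph{Case 4: $p\in\pt\Omega$ and $\rho\leq|x|\leq\eps$.}
Here $\Pi\geq\rho/2$, so \eqref{T2} gives $T_2\geq c_1/(2\eps)$. This dominates the other terms in \eqref{Bw}.

\medskip
\noindent\emph{Case 5: $p\in\pt\Omega$ and $|Z|\geq1$.}
We claim that, for $R$ large and $\eps$ small,
\begin{equation}\label{walllift}
\beta\eps/2\leq w_\eps-H(d)\leq\eta_0.
\end{equation}
If $|Z|\geq R$ and $r\leq r_0$, then $w_\eps-H(d)=\zeta+G+\beta\eps$. Here $0<\zeta\leq\eta$, and $|G|\leq\beta\eps/2$ for $R$ large by \eqref{Gwall}. If $1\leq|Z|\leq R$, then $w_\eps-H(d)=\zeta+o(1)$ by \eqref{wU}, and $c\leq\zeta\leq\eta$. If $r\geq r_0$, then $|d|\geq c$, and $w_\eps-H(d)-\beta\eps$ is exponentially small. This proves \eqref{walllift}.

In this region $|\nabla w_\eps|+|\pt_tw_\eps|\leq C/\eps$. Therefore $\cB[w_\eps]\geq\frac12c_1\beta\eps\lambda-C$, which tends to $+\infty$.

\medskip
The five cases prove the proposition.
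\end{proof}

To compare $w_\eps$ with $\ue$ at the initial time, we need the following bounds.

\begin{prop}\label{size}
For small $\eps$ we have $w_\eps>0$ on $\Ob\times[t_1,t_2]$. For each $\varrho>0$,
\begin{equation}\label{far}
w_\eps=H(d)+\beta\eps+o(\eps)\qquad\text{uniformly on }\{|d|\geq\varrho\}.
\end{equation}
\end{prop}

\begin{proof}
On $\{|d|\geq\varrho\}$ we have $r\geq c\varrho$, so \eqref{far} follows from \eqref{wC}. The same formula gives $w_\eps\geq\beta\eps-o(\eps)$ for $r\geq r_0$. It remains to prove positivity for $r\leq r_0$.

\medskip
\noindent\emph{Case 1: $|Z|\leq c_*$, with $c_*\in(0,1)$ small.}
We have $\zeta\geq-Cy/\eps$, $|q|\leq Cy/\eps$, $|\Psi|\leq C\delta/\eps$ and $\Pi\geq0$. By \eqref{wA} and \eqref{phiest},
\[
w_\eps\geq(y+\delta)\Big(\frac{c}{r+\delta}-\frac C\eps\Big).
\]
This is positive if $c_*$ and $\eps$ are small.

\medskip
\noindent\emph{Case 2: $|Z|\geq R$, with $R$ large.}
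By \eqref{wC}, it suffices to show that $\widehat M+N\geq-\beta\eps/2$. This is clear if $N\geq0$. If $N<0$, then $M\geq|N|$ because $U>0$. Since $m'\leq Cm$ and $d-D_\theta(z)=O(r^2)$,
\[
\widehat M\geq Me^{-C\eps|Z|^2}\geq|N|\,(1-C\eps|Z|^2).
\]
Thus $\widehat M+N\geq-C\eps|Z|^2e^{-\mu|Z|}\geq-\beta\eps/2$ for $R$ large.

\medskip
\noindent\emph{Case 3: $c_*\leq|Z|\leq R$.}
Here $U$ is bounded below by a positive constant, and \eqref{wU} applies.
\end{proof}

Subsolutions are obtained by symmetry. The function $1-\ue$ solves \eqref{main} with $W,V,\gamma$ replaced by $W(1-\cdot),V(1-\cdot),-\gamma$. This change preserves \eqref{pot}, $\sigma$ and $c_0$. Replacing $\varphi$ by $-\varphi$ changes the sign of every quantity in \eqref{geom}. So $\varphi$ is a subsolution of \eqref{flow} exactly when $-\varphi$ is a supersolution of the transformed flow. It is therefore enough to prove the upper bounds in both theorems.

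\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

We use the comparison principle in the following form. Let $w$ be $C^1$ on $\Ob\times[t_1,t_2]$ and smooth for $p\in\Omega$, with $\ue<w$ at time $t_1$. If this inequality fails later, there is a first time $t_0$ and a point $p_0$ at which $\ue=w$. At that point $\pt_t(\ue-w)\geq0$. Moreover, $\Delta(\ue-w)\leq0$ if $p_0\in\Omega$, and $\pt_\nu(\ue-w)\geq0$ if $p_0\in\pt\Omega$. Hence
\begin{equation}\label{touch}
\cP[w](p_0,t_0)\leq0\quad\text{if }p_0\in\Omega,\qquad\cB[w](p_0,t_0)\leq0\quad\text{if }p_0\in\pt\Omega.
\end{equation}
Since $\eps^2\lambda\to\infty$, the constant $1+\eps^2$ violates \eqref{touch} for small $\eps$. By symmetry,
\begin{equation}\label{bounds}
-\eps^2<\ue<1+\eps^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal K$ be a compact subset of $\{\varphi<0\}$. By Lemma \ref{strict}, we can fix $s>0$ so small that $\varphi^s$ is a strict supersolution and $\varphi^s<0$ on $\mathcal K$. Let $d$ and $w_\eps$ be associated with $\varphi^s$ as in Section \ref{sec3}.

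We compare $w_\eps$ and $\ue$ at $t=0$, for small $\eps$. Where $\varphi(\cdot,0)\leq-s/2$, we have $\ue^0=0<w_\eps$ by Proposition \ref{size}. Where $\varphi(\cdot,0)\geq-s/2$, the function $d$ is bounded below by a positive constant, so $\ue^0\leq1<w_\eps$ by \eqref{far}.

Proposition \ref{super} excludes \eqref{touch}, so $\ue<w_\eps$ on $\Ob\times[0,T]$. By \eqref{far} and \eqref{bounds}, $|\ue|\leq2\beta\eps$ on $\mathcal K$ for small $\eps$. This proves ii), and i) follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $s>0$ be small, and let $d$ and $w_\eps$ be associated with the strict supersolution $\varphi^s$. By assumption, $\overline u(\cdot,t_1)=0$ on the compact set $\{d(\cdot,t_1)\leq0\}$. So for all sufficiently small $\varrho>0$, and then all small $\eps$,
\begin{equation}\label{small}
\ue<\eta_0\qquad\text{on }\{d\leq\varrho,\ t_1\leq t\leq t_1+\varrho\}.
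\end{equation}
Let $\alpha(t)\geq0$ be smooth, with $\alpha(t_1)=\eta_0$ and $\alpha=0$ for $t\geq t_1+\varrho$. Put $w=w_\eps+\alpha$. By \eqref{far} and \eqref{bounds}, we have $\ue<w_\eps$ on $\{d\geq\varrho\}$ at all times in $[t_1,t_2]$. Together with \eqref{small} and $w_\eps>0$, this gives $\ue<w$ at time $t_1$.

Suppose that there is a first touching point $(p_0,t_0)$. Then $d(p_0,t_0)<\varrho$. If $\alpha(t_0)>0$, then \eqref{small} gives $0<w_\eps<w=\ue<\eta_0$ at this point. If $\alpha(t_0)=0$, then $w=w_\eps$ there. In both cases $W'(w)\geq W'(w_\eps)$ and $V'(w)\geq V'(w_\eps)$ at $(p_0,t_0)$. Proposition \ref{super} now gives
\[
\cP[w]\geq c\eps-\eps^2|\alpha'|>0\quad\text{if }p_0\in\Omega,\qquad\cB[w]\geq c-bc_0\delta|\alpha'|>0\quad\text{if }p_0\in\pt\Omega,
\]
for small $\eps$. This contradicts \eqref{touch}.

Hence $\ue<w_\eps$ for $t_1+\varrho\leq t\leq t_2$. By \eqref{far} and \eqref{bounds}, $\overline u=0$ on $\{\varphi^s<0\}$ for $t_1+\varrho<t<t_2$. Letting $\varrho\to0$ and then $s\to0$ proves i). Part ii) follows by symmetry.
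\end{proof}

\end{document}
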